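\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\p}{\partial}
\newcommand{\on}{\operatorname}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\rra}{\rightrightarrows}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Weightings as invariant submanifolds]{Weightings as Invariant Submanifolds of Higher Tangent Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed submanifold of the higher tangent bundle $T_rM$ defines a weighting if and only if it is preserved by one dilation and its tangent spaces are preserved by the canonical nilpotent endomorphism. In particular, the transitivity hypothesis in the theorem of Loizides and Meinrenken is superfluous. We also describe the submanifolds satisfying the second condition alone, determine when several weightings form a multi-weighting, and integrate infinitesimally multiplicative weightings along arbitrary closed source-simply connected subgroupoids.
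\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Weightings give an intrinsic meaning to the statement that a function vanishes to a given weighted order along a submanifold $N\subset M$. They were introduced by Melrose \cite{Mel}, as quasi-homogeneous structures, and independently by Loizides and Meinrenken \cite{LM}. A weighting may be encoded by its weighted paths. For instance, if the coordinates $x,y$ on $\R^2$ have weights $1,3$, these are the paths with $x(t)=O(t)$ and $y(t)=O(t^3)$. When all weights are at most $r+1$, the $r$-jets of weighted paths form a submanifold
\[ Q\subset T_rM=J^r_0(\R,M)\]
which determines the weighting. One would like to recognize these submanifolds without first having to find weighted coordinates.

Two answers are known. Loizides and Meinrenken \cite[Theorem 8.4]{LM} proved that a graded subbundle $Q\subset T_rM$ comes from a weighting of order $r$ if and only if
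\begin{enumerate}
\item[(i)] it is invariant under the translation action of $TM$,
\item[(ii)] its tangent spaces are modules over $\AA_r=\R[\epsilon]/(\epsilon^{r+1})$,
\item[(iii)] its tangent spaces are spanned by those lifts of vector fields on $M$ that are tangent to $Q$.
\end{enumerate}
See also \cite[Theorem 5.13]{LM2}. Gootjes-Dreesbach \cite[Theorem 2.2.10]{GD} found a simpler criterion, presented in \cite[Theorem 6.1]{Mei}: the vanishing ideal of $Q$ should be generated by lifts $f^{(i)}$ of functions on $M$ whose lower lifts also vanish on $Q$. Both criteria ask for a sufficient supply of objects on $M$, vector fields in one case and functions in the other.

Our main result, Theorem \ref{th:main}, says that this supply is automatic. A closed graded subbundle comes from a weighting of order $r+1$ if and only if
\begin{equation}\label{eq:inv}
\epsilon(TQ)\subset TQ.
\end{equation}
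Thus (iii) follows from (ii), while (i) merely lowers the order to $r$. In place of the grading, it is enough to have invariance under a single dilation.

Condition \eqref{eq:inv} is linear algebra on each tangent space, and so it passes easily through geometric constructions. We use this for the integration problem for weightings on Lie algebroids. Hudson \cite{Hud} solved this problem along wide subalgebroids, and gave a conditional result in general; see \cite{Loi} for another proof along the units. Theorem \ref{th:integration} shows that every infinitesimally multiplicative weighting integrates along a closed subgroupoid $H$ with the right Lie algebroid, provided that $H$ is source-simply connected. An example shows that this proviso cannot be omitted.

The proof of Theorem \ref{th:main} can be carried out for several weightings at once. The outcome is Theorem \ref{th:multi}: weightings $\W_1,\ldots,\W_d$ have common weighted coordinates near a point if and only if their flags in the tangent space have a common adapted basis, and the prolongations of their jet bundles intersect cleanly \emph{in pairs}.

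Finally, one may ask what \eqref{eq:inv} means with no homogeneity assumption at all. Theorem \ref{th:ungraded} gives a complete local answer. The submanifolds of codimension $e$ satisfying \eqref{eq:inv} consist, locally, of the jets of paths
\[ t\mapsto\Phi(t,u(t)),\]
where $\Phi\colon\R\times\R^n\to M$ is a map whose Jacobian in $u$ equals $t^e$ times a nowhere vanishing function. For a weighting, $\Phi$ is a chart of the weighted deformation space, followed by the projection to $M$. There is a version for every Weil algebra, Theorem \ref{th:weil}.

\section{Weightings and higher tangent bundles}
Submanifolds are embedded, and their components may have different dimensions. We put $n=\dim M$. References to \cite{LM} use the numbering of the arXiv version.

\subsection{Definitions}
A \emph{weighting} of $M$ is a filtration of the sheaf of smooth functions by ideals,
\[ C^\infty_M=C^\infty_{M,(0)}\supset C^\infty_{M,(1)}\supset\cdots,\]
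of the following local form. There are coordinates $x_1,\ldots,x_n$, called \emph{weighted coordinates}, and integers $w_a\ge0$, such that $C^\infty_{M,(i)}$ is generated by the monomials $x^s$ with $\sum_as_aw_a\ge i$. Sections of this ideal have \emph{filtration degree} $i$. The ideal $C^\infty_{M,(1)}$ defines a closed submanifold $N$, and we speak of a weighting \emph{along} $N$. Any upper bound for the weights is called an \emph{order} of the weighting. We do not arrange the weights by size, and we allow them to depend on the component of $N$.

\subsection{Higher tangent bundles}
Let $T_rM$, for $r\ge0$, be the manifold of $r$-jets $\sj^r\gamma$ at $t=0$ of paths in $M$. It contains $M$ as the jets of constant paths. A function $f$ on $M$ has \emph{lifts} $f^{(0)},\ldots,f^{(r)}$ to $T_rM$, given by
\[ f(\gamma(t))=\sum_{j=0}^r f^{(j)}(\sj^r\gamma)\,t^j+O(t^{r+1}).\]
We set $f^{(-1)}=0$. Coordinates $x_a$ on $U$ lift to coordinates $x_a^{(j)}$ on $T_rU$. Rescaling the parameter of a path defines the \emph{dilations} $\kappa_\lambda$, $\lambda\in\R$, with $\kappa_\lambda^*f^{(j)}=\lambda^jf^{(j)}$. In particular, $\kappa_0$ is the projection to $M$. A \emph{graded subbundle} is a submanifold invariant under all dilations \cite{GR}.

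A tangent vector at $\sj^r\gamma$ is the $r$-jet of a vector field along $\gamma$. Multiplying by $t$ defines an endomorphism $\epsilon$ of $T(T_rM)$, which generates the Koszul action of $\AA_r$ (see \cite{Mor} and \cite[Section 8.2]{LM}). Its transpose is given by
\begin{equation}\label{eq:eps}
\epsilon^*df^{(j)}=df^{(j-1)}.
\end{equation}
We call a submanifold $Q\subset T_rM$ \emph{$\epsilon$-invariant} if it satisfies \eqref{eq:inv}. Equivalently, $\epsilon^*$ preserves its conormal bundle.

\subsection{The submanifold defined by a weighting}
Given coordinates $x_a$ on $U\subset M$ and integers $0\le w_a\le r+1$, put
\[ Q(x,w)=\{x_a^{(j)}=0\ \text{ for all } j<w_a\}\subset T_rU.\]
Let $\W$ be a weighting of order $r+1$. A path $\gamma$ is \emph{weighted} if $f(\gamma(t))=O(t^i)$ for all $i$ and all $f$ of filtration degree $i$. In weighted coordinates this means $x_a(\gamma(t))=O(t^{w_a})$, which is a condition on $\sj^r\gamma$. The jets of weighted paths thus form a closed graded subbundle $Q_\W\subset T_rM$, equal to $Q(x,w)$ in weighted coordinates. By \eqref{eq:eps}, it is $\epsilon$-invariant.

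In \cite{LM}, the bundle $T_rM$ is used for weightings of order $r$. These are the weightings for which $Q_\W$ is invariant under the action of $TM$, which translates the variables $x_a^{(r)}$. Our convention agrees with that of \cite{Mei}.

Parts (a) and (b) of the next lemma are well known \cite{LM,Hud}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A function $f$ has filtration degree $i$ for $\W$ if and only if $f(\gamma(t))=O(t^i)$ whenever $\sj^r\gamma\in Q_\W$.
\item[(b)] Let $Q\subset T_rM$ be a subset such that $N=\kappa_0(Q)$ is closed. Suppose that $N$ is covered by charts in which $Q\cap T_rU=Q(x,w)$. Then $Q=Q_\W$ for a unique weighting $\W$, and these charts are weighted coordinates.
\item[(c)] Let $0<\lambda<1$, and let $Q,Q'\subset T_rM$ be subsets, each mapped onto itself by $\kappa_\lambda$. If they agree near $m\in M\subset T_rM$, then $Q\cap T_rU=Q'\cap T_rU$ for some neighborhood $U\subset M$ of $m$.
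\end{enumerate}
\end{lemma}
\begin{proof}
(a) Only the `if' part needs proof, and only near $N$. Take the Taylor expansion of $f$ in the coordinates of positive weight, with a remainder vanishing to order $i$ on $N$. The remainder has filtration degree $i$. Testing on the paths $x_a=t^{w_a}u_a$ shows that all terms of weight less than $i$ are zero.

(b) By (a), the filtration defined by each chart is determined by $Q$. These filtrations therefore glue with each other, and with the trivial filtration on $M-N$.

(c) Suppose that the sets agree in the open neighborhood $O$ of $m$, and let $U=O\cap M$. For $q\in T_rU$ we have $\kappa_\lambda^k(q)\in O$ for large $k$. Hence $q\in Q$ if and only if $q\in Q'$.
\end{proof}

\section{A necessary and sufficient condition}
\subsection{Some examples}
Neither homogeneity nor $\epsilon$-invariance implies the other.

\begin{example}
Following \cite[Example 8.2]{LM}, let $Q\subset T_3\R^3$ be the graded subbundle along the origin with equations
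\[ x_1^{(0)}=x_2^{(0)}=x_3^{(0)}=x_3^{(1)}=x_3^{(2)}=0,\qquad x_3^{(3)}=x_1^{(1)}x_2^{(2)}-x_1^{(2)}x_2^{(1)}.\]
Differentiating the last equation, applying $\epsilon^*$, and pulling back to $Q$, one obtains the non-zero form $x_2^{(1)}dx_1^{(1)}-x_1^{(1)}dx_2^{(1)}$. So $Q$ is not $\epsilon$-invariant. Since this form vanishes at the origin, it would not be enough to impose \eqref{eq:inv} along $Q\cap M$.
\end{example}

\begin{example}
The parabola $x_2^{(1)}=(x_1^{(1)})^2$ in $T_0\R^2\subset T\R^2$ is closed and contains a constant jet. It is $\epsilon$-invariant, because $\epsilon$ kills vertical vectors. It is not graded.
\end{example}

\subsection{The criterion}
\begin{theorem}\label{th:main}
For a closed submanifold $Q\subset T_rM$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Q=Q_\W$ for a weighting $\W$ of order $r+1$, necessarily unique.
\item[(b)] $Q$ is an $\epsilon$-invariant graded subbundle.
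\item[(c)] $Q$ is $\epsilon$-invariant, and $\kappa_\lambda(Q)=Q$ for some $\lambda$ with $0<\lambda<1$.
\end{enumerate}
\end{theorem}

We have seen that (a) implies (b), and (b) clearly implies (c). The remaining implication rests on a local normal form.

To state it, let $Q$ be an $\epsilon$-invariant submanifold and $m\in Q\cap M$. Suppose that $\kappa_\lambda$ takes a neighborhood of $m$ in $Q$ into $Q$. We have $T_m(T_rM)=\bigoplus_{j=0}^r\epsilon^jT_mM$, and $\kappa_\lambda$ acts on the summands with the distinct eigenvalues $\lambda^j$. Hence
\begin{equation}\label{eq:flag}
T_mQ=\bigoplus_{j=0}^r\epsilon^jF_j,\qquad F_0\subset F_1\subset\cdots\subset F_r\subset F_{r+1}=T_mM,
\end{equation}
where the inclusions come from $\epsilon$-invariance. A basis $e_1,\ldots,e_n$ of $T_mM$ is \emph{adapted} to this flag if each $F_j$ is spanned by a subset of it. Such a basis has weights
\[ w_a=\min\{j\mid e_a\in F_j\}.\]

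\begin{proposition}\label{prop:local}
In this situation, with $0<\lambda<1$, let $e_a$ be an adapted basis with weights $w_a$. There are coordinates $x_a$ centered at $m$, with $\p/\p x_a|_m=e_a$, such that $Q$ agrees with $Q(x,w)$ near $m$.
\end{proposition}

The proof is given in Section \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (c). For $q\in Q$, the point $\kappa_0(q)=\lim_k\kappa_\lambda^k(q)$ lies in $Q$. So $\kappa_0(Q)=Q\cap M$, and this set is closed. By Proposition \ref{prop:local} and Lemma \ref{lem:basic}(c), each of its points has a chart with $Q\cap T_rU=Q(x,w)$. Now apply Lemma \ref{lem:basic}(b).
\end{proof}

\begin{remark}
Both earlier criteria follow from the theorem. A graded subbundle along a closed submanifold $N$ is itself closed: it is closed in a neighborhood of $N$, and dilations move any point over $N$ into that neighborhood. Hence, in \cite[Theorem 8.4]{LM}, condition (iii) may be deleted. Next, suppose that the vanishing ideal of $Q$ is generated by lifts $f^{(i)}$ whose lower lifts also vanish on $Q$, as in \cite{GD}. Then $Q$ is graded since the generators are homogeneous, and it is $\epsilon$-invariant by \eqref{eq:eps}.
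\end{remark}

\begin{remark}
Let $\varphi\colon M\to M'$ be smooth. The map $T_r\varphi$ commutes with dilations, and its differential commutes with $\epsilon$. So if $T_r\varphi$ restricts to a surjective submersion from $Q_\W$ onto a closed submanifold of $T_rM'$, then that submanifold defines a weighting of $M'$. In the same way, a clean intersection of bundles $Q_\W$ defines a weighting, as was shown in \cite{GD}.
\end{remark}

\subsection{Application: Multiplicative weightings}
Let $G\rra M$ be a Hausdorff Lie groupoid with Lie algebroid $A$. Then $T_rG\rra T_rM$ is a Lie groupoid with Lie algebroid $T_rA$. We use the definitions of \cite[Section 8.5]{LM}. A weighting of $G$ is \emph{multiplicative} if its bundle $Q_G\subset T_rG$ is a Lie subgroupoid. A weighting of $A$ is \emph{infinitesimally multiplicative} if its bundle $Q_A\subset T_rA$ is a Lie subalgebroid. The former \emph{integrates} the latter if $Q_A$ is the Lie algebroid of $Q_G$. Source-simply connected groupoids are understood to be source-connected.

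\begin{theorem}\label{th:integration}
Let $H\subset G$ be a closed, source-simply connected Lie subgroupoid, over an arbitrary submanifold of $M$, and let $B\subset A$ be its Lie algebroid. Every infinitesimally multiplicative weighting of $A$ along $B$ integrates to a unique multiplicative weighting of $G$ along $H$.
\end{theorem}

We need two facts from \cite[Section 6.3]{MM}. First, a Lie subalgebroid of an integrable Lie algebroid is the Lie algebroid of a source-simply connected groupoid, possibly non-Hausdorff. Second (Lie's second theorem), a morphism between the Lie algebroids of two Lie groupoids integrates uniquely if the domain groupoid is source-simply connected. The idea of integrating the dilations by this theorem is taken from \cite{BCH}.

\begin{proof}
Let $K$ be the source-simply connected groupoid with Lie algebroid $Q_A$, and let $\iota\colon K\to T_rG$ integrate the inclusion. This map is an immersion. Indeed, a vector in $\ker T\iota$ is tangent to a source fiber, because $\iota$ is an embedding on units. It can therefore be right translated to an element of $Q_A$ with zero image in $T_rA$.

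The dilations form a groupoid morphism $\R\times T_rG\to T_rG$, where $\R$ has only identity arrows. Its derivative restricts to a morphism $\R\times Q_A\to Q_A$, which integrates to a smooth action $\kappa\colon\R\times K\to K$ of the monoid $(\R,\cdot)$. Likewise, the inclusion $B\to Q_A$ and the projection $\kappa_0\colon Q_A\to B$ integrate to morphisms $i\colon H\to K$ and $\rho\colon K\to H$. By uniqueness of integration, $\iota\circ i$ is the inclusion of $H$, and
\[ \iota\circ\kappa_t=\kappa_t\circ\iota,\qquad \kappa_t\circ i=i,\qquad \kappa_0=i\circ\rho .\]
In particular, $\iota(k)$ has base point $\rho(k)$, and $\kappa_t(k)\to i(\rho(k))$ as $t\to0$.

Next consider $\epsilon$. It is a natural transformation of the Weil functor $TT_r$. Hence it is a groupoid endomorphism of $TT_rG$, whose derivative is the corresponding endomorphism $\epsilon$ of $TT_rA$. The latter preserves $TQ_A$, since $Q_A$ comes from a weighting. The groupoid $TK$ has Lie algebroid $TQ_A$, and it is source-simply connected because its source fibers are affine bundles over those of $K$. We obtain an endomorphism $\epsilon_K$ of $TK$. By uniqueness again, it covers the identity of $K$ and satisfies $T\iota\circ\epsilon_K=\epsilon\circ T\iota$.

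Given $h\in H$, choose an open neighborhood $K'$ of $i(h)$ on which $\iota$ is an embedding. We have shown that $\iota(K')$ is $\epsilon$-invariant, and that it satisfies the hypothesis of Proposition \ref{prop:local} at $h$. Thus $\iota(K')$ agrees with some $Q(x,w)$ in an open neighborhood $O\subset T_rG$ of $h$. Choose an open neighborhood $U\subset O\cap G$ of $h$ with $i(H\cap U)\subset K'$. We claim that
\[ \iota(K)\cap T_rU=Q(x,w)\cap T_rU.\]
If $\iota(k)\in T_rU$, then for small $t\neq0$ we have $\kappa_t(k)\in K'$ and $\kappa_t\iota(k)\in O$. So $\kappa_t\iota(k)$, and hence $\iota(k)$, lies in $Q(x,w)$. Conversely, if $q\in Q(x,w)\cap T_rU$, then $\kappa_t(q)\in\iota(K')$ for small $t\ne0$, and so $q\in\iota(K)$.

By Lemma \ref{lem:basic}(b), the set $Q_G=\iota(K)$ defines a weighting along $H$. The map $\iota$ is injective: two points with the same image have the same image $h$ under $\rho$, and a small dilation moves both into $K'$. The same dilations show that $\iota\colon K\to Q_G$ is a local diffeomorphism. Therefore $Q_G\cong K$ is a Lie subgroupoid with Lie algebroid $Q_A$.

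If $Q_G'$ is another integration along $H$, then $\iota$ factors through $Q'_G$. So $Q_G\subset Q_G'$ is a closed submanifold of the same dimension. It contains $H$, which meets every component of $Q'_G$. Hence $Q_G=Q_G'$.
\end{proof}

For wide subgroupoids, Hudson \cite{Hud} only requires $H$ to be source-connected. This does not suffice in general, even if $G$ is source-simply connected.

\begin{example}
Let $N$ be the equator of $M=S^2$, and put $G=M\times M$ and $H=N\times N$. Near $N$, use the longitude $\theta$ and the latitude $y$. The function $z=ye^{-\theta}$ is defined locally, up to a constant factor. Assigning the weights $0,1,0,2$ to $\theta,z,\dot\theta,\dot z$ thus defines a weighting of $A=TM$ along $TN$. For $r=1$, the bundle $Q_A$ is the tangent bundle to the foliation of $TM|_N$ given locally by $z^{(1)}=\text{const}$. It is a Lie subalgebroid of dimension $5$.

An integration $Q_G\subset TM\times TM$ would contain all pairs of points on a common leaf. Its fiber over $(m,m)\in H$ would be a linear subspace of $T_mM\times T_mM$ of dimension $5-2=3$. Going around the equator, we see that this fiber contains both of the hyperplanes $z_1^{(1)}=z_2^{(1)}$ and $z_1^{(1)}=e^{2\pi}z_2^{(1)}$. This is impossible.
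\end{example}

\section{Further generalizations}
\subsection{Multi-weightings}
Let $\W_1,\ldots,\W_d$ be weightings of order $r+1$, with bundles $Q_\alpha\subset T_rM$, along submanifolds passing through $m$. We call them \emph{compatible} at $m$ if some chart around $m$ is a system of weighted coordinates for each of them. This is the local condition for the $\W_\alpha$ to be the components of a multi-weighting \cite[Section 9.1]{LM}.

The iterated bundle $T_r(T_rM)$ consists of jets of maps $\gamma(s,t)$, taken modulo $s^{r+1}$ and $t^{r+1}$. It has coordinates $x_a^{(i,j)}$, the coefficients of $s^it^j$ in $x_a\circ\gamma$, and an involution $\sigma$ exchanging $s$ and $t$. In weighted coordinates for $\W_\alpha$, with weights $w^\alpha_a$, we have
\begin{equation}\label{eq:prolong}
\begin{split}
T_rQ_\alpha&=\{x_a^{(i,j)}=0\text{ for }j<w_a^\alpha\},\\
\sigma(T_rQ_\alpha)&=\{x_a^{(i,j)}=0\text{ for }i<w_a^\alpha\}.
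\end{split}
\end{equation}
Two submanifolds intersect \emph{cleanly} if their intersection is a submanifold whose tangent spaces are the intersections of their tangent spaces.

\begin{theorem}\label{th:multi}
The weightings $\W_1,\ldots,\W_d$ are compatible at $m$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] There is a basis of $T_mM$ adapted to the flags \eqref{eq:flag} of all the $Q_\alpha$.
\item[(b)] For all $\alpha<\beta$, the submanifolds $\sigma(T_rQ_\alpha)$ and $T_rQ_\beta$ intersect cleanly near $m$.
\end{enumerate}
\end{theorem}

Necessity is immediate from \eqref{eq:prolong}; sufficiency is proved in Section \ref{subsec:proofmulti}. Since any two flags have a common adapted basis, condition (a) is automatic for $d=2$. So (b) says precisely that the weightings are pairwise compatible, and the only further obstruction lies in the vector space $T_mM$. Three distinct lines through the origin of $\R^2$ show that this obstruction does occur.

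The closest earlier result is Hudson's observation \cite[Section 6.2]{Hud} that a submanifold $R$ is a weighted submanifold if and only if $T_rR$ meets $Q$ cleanly. This corresponds to $d=2$, with one of the weightings of order $1$. Various notions of compatibility are compared in \cite{GD}. The next example shows that clean intersection in $T_rM$ cannot replace (b).

\begin{example}
On $\R^2$, let $\W_1$ give the weights $2,5$ to $x,y$, and let $\W_2$ give the weights $3,7$ to $x,\,y-x^2$. Then $Q_2\subset Q_1$, so the intersection is clean. A common system of weighted coordinates would contain a function $by+cx^2+\cdots$, with $b\ne0$, of filtration degrees $5$ and $7$ respectively. The $\W_1$-weighted path $(t^2,0)$ forces $c=0$, and the $\W_2$-weighted path $(t^3,t^6)$ forces $b+c=0$. So the weightings are not compatible.
\end{example}

\subsection{Submanifolds that are not graded}
We now discard homogeneity. A smooth map $\Phi$ from a neighborhood of $0\in\R\times\R^n$ to $M$ induces a map on a neighborhood of $0\in T_r\R^n$,
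\[ \wh\Phi_r\colon\ \sj^ru\mapsto\sj^r\big(\Phi(t,u(t))\big)\in T_rM.\]
We say that $\Phi$ has \emph{Jacobian order} $e$ if, in local coordinates on $M$,
\[ \det\frac{\p\Phi}{\p u}=t^e\,h(t,u)\]
for a smooth function $h$ with $h(0,0)\neq0$. Maps on jet spaces with constant Jacobian order are familiar from motivic integration \cite{DL}.

\begin{theorem}\label{th:ungraded}
A submanifold $Q\subset T_rM$ of codimension $e$ is $\epsilon$-invariant if and only if, for every $q\in Q$, there is a map $\Phi$ of Jacobian order $e$ such that $\wh\Phi_r(0)=q$ and $\wh\Phi_r$ restricts to a submersion from a neighborhood of $0$ into $Q$. Every map of Jacobian order $e\le r+1$ arises in this way.
\end{theorem}

No constant rank assumption on $\epsilon|_{TQ}$ is made. For a weighting, and $q$ the origin of weighted coordinates, one can take $\Phi(t,u)=(t^{w_1}u_1,\ldots,t^{w_n}u_n)$. Without homogeneity, there need not be any monomial model.

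\begin{example}
The map $\Phi(t,u,v)=(u^2+2tv,\ u^3+3tuv+tu)$ has Jacobian $-2t^2(1+3v)$. For $r=1$ it gives the smooth $\epsilon$-invariant surface in $T\R^2$ with parametrization
\[ (x^{(0)},y^{(0)},x^{(1)},y^{(1)})=(u^2,\ u^3,\ 2z,\ 3uz+u),\]
for $(u,z)$ near $0$. Its projection to $\R^2$ is a cusp.
\end{example}

More generally, let $\AA=\R\oplus\m$ be a Weil algebra, that is, a finite-dimensional commutative algebra with nilpotent maximal ideal $\m$. The Weil bundle $T_\AA M$ \cite[Chapter VIII]{KMS} has charts with values in $\AA^n$, and its tangent spaces are $\AA$-modules. A smooth map is called \emph{$\AA$-smooth} if its differential is everywhere $\AA$-linear. The following is an analogue of Levi-Civita's theorem that a real submanifold of $\mathbb{C}^n$ with complex tangent spaces is complex.

\begin{theorem}\label{th:weil}
The tangent spaces of a submanifold $Q\subset T_\AA M$ are $\AA$-submodules if and only if every $q\in Q$ is the image of $0$ under an $\AA$-smooth submersion from a neighborhood of $0$ in some $\AA^k$ into $Q$.
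\end{theorem}

These two theorems are proved in Section \ref{sec:proofungraded}.

\section{Proofs of Proposition \ref{prop:local} and Theorem \ref{th:multi}}\label{sec:proof}
As in the construction of privileged coordinates \cite{Bel}, used in \cite[Section 10]{LM}, we improve a coordinate system by polynomial corrections. In that construction, the corrections are computed from vector fields. Here we read them off from the equations of $Q$.

\subsection{The submanifold as a graph}
Let $Q$, $m$, $\lambda$, $e_a$ and $w_a$ be as in Proposition \ref{prop:local}. All coordinate systems in this section are centered at $m$ and satisfy $\p/\p x_a|_m=e_a$. Call the variable $x_b^{(k)}$ \emph{free} if $k\ge w_b$, and denote the collection of free variables by $\xi$. By \eqref{eq:flag}, the space $T_mQ$ is spanned by the free coordinate directions. Hence, in a small box around $m$, the submanifold $Q$ is a graph
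\begin{equation}\label{eq:graph}
x_a^{(j)}=P_{a,j}(\xi),\qquad j<w_a,
\end{equation}
where the functions $P_{a,j}$ and their differentials vanish at $\xi=0$.

\begin{lemma}\label{lem:poly}
The function $P_{a,j}$ is a polynomial in the free variables $x_b^{(k)}$ with $0<k\le j$, whose coefficients are smooth functions of the free variables $x_b^{(0)}$. It is homogeneous of degree $j$, where $x_b^{(k)}$ has degree $k$.
\end{lemma}
\begin{proof}
Write $P=P_{a,j}$. For a small enough box, invariance under $\kappa_\lambda$ gives $P(\kappa_\lambda\xi)=\lambda^jP(\xi)$. So the smooth function $t\mapsto P(\kappa_t\xi)-t^jP(\xi)$ vanishes at all positive powers of $\lambda$. It is therefore flat at $t=0$, and
\[ P(\xi)=\frac1{j!}\frac{d^j}{dt^j}\Big|_{t=0}P(\kappa_t\xi).\]
By the chain rule, the right hand side has the stated form (cf.\ \cite{GR}).
\end{proof}

\subsection{Adapted coordinates}
For $0\le j\le r+1$, call a coordinate system \emph{$j$-adapted} if $x_a^{(i)}$ vanishes on $Q$ near $m$ whenever $i<\min(j,w_a)$. For $j=0$ there is no condition. The next lemma is the key step.

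\begin{lemma}\label{lem:step}
Let the coordinates $x$ be $j$-adapted, with $j\le r$.
\begin{enumerate}
\item[(a)] For $w_a>j$, the function $P_{a,j}$ depends only on the variables $x_b^{(w_b)}$ with $w_b\le j$. Write it as $P_{a,j}=p_a\big((x_b^{(w_b)})_{w_b\le j}\big)$.
\item[(b)] Let $g_a=p_a\big((x_b)_{w_b\le j}\big)$, a function on $M$ near $m$. The functions
\[ \wt x_a=\begin{cases}x_a-g_a& w_a>j,\\ x_a& w_a\le j\end{cases}\]
are $(j+1)$-adapted coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The form $dx_a^{(j)}-dP_{a,j}$ is conormal to $Q$. By $\epsilon$-invariance, so is its image under $\epsilon^*$. By \eqref{eq:eps} and Lemma \ref{lem:poly}, this image is
\[ dx_a^{(j-1)}-\sum_b\ \sum_{w_b\le k\le j}\frac{\p P_{a,j}}{\p x_b^{(k)}}\,dx_b^{(k-1)}.\]
Pull this form back to $Q$. Since the coordinates are $j$-adapted, the functions $x_a^{(j-1)}$ and $x_b^{(w_b-1)}$, for $w_b\le j$, vanish on $Q$. We are left with
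\[ \sum_b\ \sum_{w_b<k\le j}\frac{\p P_{a,j}}{\p x_b^{(k)}}\,dx_b^{(k-1)}=0\quad\text{on }Q.\]
The variables $x_b^{(k-1)}$ in this sum are free, so their differentials are linearly independent on $Q$. Hence $\p P_{a,j}/\p x_b^{(k)}=0$ for $k>w_b$.

(b) Since $p_a$ and its differential vanish at $0$, the $\wt x_a$ are coordinates centered at $m$, with the same differentials at $m$ as the $x_a$. Let $\sj^r\gamma\in Q$ be close to $m$, with free variables $\xi$. For $w_b\le j$ we may write $x_b(\gamma(t))=t^{w_b}y_b(t)$, where $y_b$ is smooth and $y_b(0)=x_b^{(w_b)}(\sj^r\gamma)$. For $w_a>j$, homogeneity of $p_a$ gives
\[ g_a(\gamma(t))=t^jp_a(y(t))=t^jP_{a,j}(\xi)+O(t^{j+1}).\]
By $j$-adaptedness and \eqref{eq:graph}, we also have $x_a(\gamma(t))=t^jP_{a,j}(\xi)+O(t^{j+1})$. Thus $\wt x_a(\gamma(t))=O(t^{j+1})$, as required. For $w_a\le j$ there is no new condition.
\end{proof}

After $r+1$ applications of the lemma, $Q$ is contained in $Q(x,w)$ near $m$. The two submanifolds have the same dimension, so they agree near $m$. This proves Proposition \ref{prop:local}.\qed

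\subsection{Several weightings}\label{subsec:proofmulti}
Assume conditions (a) and (b) of Theorem \ref{th:multi}. Fix a basis $e_a$ as in (a), with weights $w_a^\alpha$ for $\W_\alpha$. We apply the procedure above to $Q_1$, then to $Q_2$, and so on. By Lemma \ref{lem:basic}, the procedure for $Q_\beta$ ends with weighted coordinates for $\W_\beta$. It remains to check that it does not undo the earlier work.

\begin{lemma}
Let $\alpha<\beta$. Suppose that the coordinates $x$ are weighted coordinates for $\W_\alpha$, and are $j$-adapted for $Q_\beta$. Then the coordinates $\wt x$ from Lemma \ref{lem:step} are again weighted coordinates for $\W_\alpha$ near $m$.
\end{lemma}
\begin{proof}
Put $v=w^\alpha$ and $w=w^\beta$, and write $Q_\beta$ as the graph \eqref{eq:graph}. Near $m$, the manifold $T_rQ_\beta$ consists of the jets of curves $s\mapsto(\xi(s),P(\xi(s)))$. It has coordinates $x_b^{(i,k)}$ with $k\ge w_b$, and its tangent space at $m$ is spanned by the corresponding coordinate directions. Let $Y\subset T_rQ_\beta$ be the submanifold given by
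\[ x_b^{(i,k)}=0\quad\text{for }k\ge w_b,\ i<v_b.\]
By \eqref{eq:prolong}, $Y$ contains the intersection $Z=\sigma(T_rQ_\alpha)\cap T_rQ_\beta$ near $m$. By cleanness, $Z$ is a submanifold whose dimension at $m$ is the number of triples $(b,i,k)$ with $i\ge v_b$ and $k\ge w_b$. This is also the dimension of $Y$. Hence $Y=Z$ near $m$.

Let $c(s)$ be a $\W_\alpha$-weighted path with $c(0)$ close to $m$. After rescaling $s$, we may assume that its $r$-jet is close to $m$. Define a curve $\xi(s)$ by setting $x_b^{(w_b)}=x_b(c(s))$ for $w_b\le j$, and setting all other free variables to zero. Since $x_b(c(s))=O(s^{v_b})$, the jet of $(\xi(s),P(\xi(s)))$ lies in $Y$. It therefore lies in $\sigma(T_rQ_\alpha)$, which gives
\[ g_a(c(s))=P_{a,j}(\xi(s))=O(s^{v_a})\qquad\text{for } w_a>j.\]
It follows that $\wt x_a(c(s))=O(s^{v_a})$ for all $a$. That is, $Q_\alpha\subset Q(\wt x,v)$ near $m$. The dimensions are equal, so the two agree near $m$, and Lemma \ref{lem:basic} applies.
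\end{proof}

This completes the proof of Theorem \ref{th:multi}.\qed

\section{Proofs of Theorems \ref{th:ungraded} and \ref{th:weil}}\label{sec:proofungraded}
Both statements are local, so we work in a finite-dimensional module $V$ over a Weil algebra $\AA=\R\oplus\m$.

\subsection{Extension of functions}
The following lemma is classical in the theory of manifolds over algebras; see e.g.\ \cite{Shu}.

\begin{lemma}\label{lem:ext}
Every germ at $0$ of a smooth map $f\colon\R^k\to V$ extends uniquely to a germ of an $\AA$-smooth map $\wh f\colon\AA^k\to V$. It is given by the finite sum
\[ \wh f(u+\nu)=\sum_s\frac{\nu^s}{s!}\,\p^sf(u),\qquad u\in\R^k,\ \nu\in\m^{\oplus k}.\]
\end{lemma}
\begin{proof}
The differential of $\wh f$ at $z$ is the $\AA$-linear map $\zeta\mapsto\sum_i\zeta_i\,\wh{\p_if}(z)$. For uniqueness, let $F$ be $\AA$-smooth on a product of balls in $\R^k\times\m^{\oplus k}$, and zero on $\R^k$. If $F$ takes values in $\m^jV$, then its derivatives in the directions of $\m^{\oplus k}$ take values in $\m^{j+1}V$, and hence so does $F$. By induction, $F=0$.
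\end{proof}

\subsection{Parametrizing an invariant submanifold}
The rank of $\epsilon$ on $TQ$ may jump. We get around this by passing to a module in which the nilpotency order is twice as large. There, the rank is constant, and we can adapt the classical construction of coordinates for a nilpotent Nijenhuis tensor (cf.\ \cite{Leh}).

\begin{proposition}\label{prop:param}
Let $V$ be an $\AA_r$-module generated by $\ell$ elements, let $Q\subset V$ be a submanifold with $\epsilon(TQ)\subset TQ$, and let $q\in Q$. There is an $\AA_r$-smooth submersion $F$ from a neighborhood of $0\in\AA_r^\ell$ into $Q$, with $F(0)=q$.
\end{proposition}
\begin{proof}
Let $E=\AA_{2r+1}^\ell$, and choose a surjective module map $\pi\colon E\to V$. The tangent spaces of $S=\pi^{-1}(Q)$ are submodules of $E$ containing $\epsilon^{r+1}E$. Let $J$ be the restriction of $\epsilon$ to $TS$. For $k\le r+1$, the kernel of $\epsilon^k$ on $E$ is $\epsilon^{2r+2-k}E$. It has dimension $k\ell$ and is contained in $\epsilon^{r+1}E$. We conclude that
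\begin{equation}\label{eq:ranks}
J^k\text{ has constant corank }k\ell\ \text{ for }k\le r+1,\qquad \ker J\subset J^r(TS).
\end{equation}
Since $\epsilon$ has constant coefficients on $E$, vector fields on $S$ satisfy
\begin{equation}\label{eq:nij}
[JX,JY]=J\big([JX,Y]+[X,JY]-J[X,Y]\big).
\end{equation}
Thus $\mathcal F=J(TS)$ is an involutive subbundle of corank $\ell$.

Fix $p\in\pi^{-1}(q)$. Let $u_0\colon S\to\R^\ell$ be a local submersion, vanishing at $p$, whose fibers are the local leaves of $\mathcal F$. Put $u_{-1}=0$. We shall construct maps $u_1,\ldots,u_r\colon S\to\R^\ell$, defined near $p$ and vanishing at $p$, such that
\begin{equation}\label{eq:chain}
du_j\circ J=du_{j-1},\qquad 0\le j\le r.
\end{equation}
Suppose that $u_0,\ldots,u_j$ have been found, with $j<r$. Then $du_j\circ J^{j+1}=0$, so $du_j$ vanishes on $\ker J$ by \eqref{eq:ranks}. Hence $\omega(JX)=Xu_j$ defines a smooth $\R^\ell$-valued $1$-form $\omega$ along the leaves of $\mathcal F$. By \eqref{eq:nij} and \eqref{eq:chain}, its leafwise differential is
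\begin{align*}
d\omega(JX,JY)&=(JX)Yu_j-(JY)Xu_j-\big([JX,Y]+[X,JY]-J[X,Y]\big)u_j\\
&=Y(JX)u_j-X(JY)u_j+(J[X,Y])u_j\\
&=YXu_{j-1}-XYu_{j-1}+[X,Y]u_{j-1}=0.
\end{align*}
The Poincar\'e lemma with parameters, in a foliation chart, gives a leafwise primitive $u_{j+1}$ of $\omega$. It satisfies \eqref{eq:chain}.

Put $u=\sum_{j=0}^ru_j\epsilon^j\colon S\to\AA_r^\ell$. By \eqref{eq:chain}, we have $du\circ J=\epsilon\,du$. At each point, the image of $du$ is therefore a submodule. It surjects onto $\AA_r^\ell/\epsilon\AA_r^\ell$, and so it is all of $\AA_r^\ell$. The kernel of $du$ contains $J^{r+1}(TS)$, and equals it by \eqref{eq:ranks}. This subbundle is annihilated by $\pi$, since $\epsilon^{r+1}V=0$. Near $p$, we thus have $\pi|_S=F\circ u$ for a smooth map $F$. It is a submersion into $Q$ because $\pi|_S$ is. It is $\AA_r$-smooth because $du$ is surjective, and both $du$ and $\pi$ commute with $\epsilon$.
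\end{proof}

\subsection{Proof of Theorem \ref{th:ungraded}}
Choose coordinates on $M$, and let $\Lambda=\R[[t]]^n$. The differential of $\wh\Phi_r$ at $\sj^ru$ is the endomorphism of $\Lambda/t^{r+1}\Lambda$ given by the Taylor series of the matrix
\[ D(t)=\frac{\p\Phi}{\p u}(t,u(t)).\]
It commutes with $\epsilon$, which proves the `if' part. By the Smith normal form, the codimension of $D\Lambda$ in $\Lambda$ is the order of vanishing of $\det D$, and if this order is $e$ then $D\Lambda\supset t^e\Lambda$. So if $\Phi$ has Jacobian order $e\le r+1$, then $\wh\Phi_r$ has constant corank $e$ near $0$. The constant rank theorem now gives the last assertion.

Conversely, let $Q$ be $\epsilon$-invariant of codimension $e$. Its preimage $Q^+\subset T_{r+1}M$ has the same two properties. In our chart, $Q^+$ is a submanifold of $\AA_{r+1}^n$. Apply Proposition \ref{prop:param} to $Q^+$, at a point over $q$, with $\ell=n$. Write the restriction of the resulting map $F$ to $\R^n$ as $\sum_{j=0}^{r+1}f_j\epsilon^j$, and put
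\[ \Phi(t,u)=\sum_{j=0}^{r+1}t^jf_j(u).\]
By Lemma \ref{lem:ext}, we have $F=\wh\Phi_{r+1}$ near $0$. Truncating jets, we see that $\wh\Phi_r$ is a submersion into $Q$ near $0$, with $\wh\Phi_r(0)=q$.

For any constant path $u$ near $0$, the submodule $D\Lambda+t^{r+2}\Lambda$ is the preimage in $\Lambda$ of a tangent space of $Q^+$. It has codimension $e$ and contains $t^{r+1}\Lambda$. By Nakayama's lemma, $D\Lambda$ already contains $t^{r+1}\Lambda$, and so it has codimension $e$. Hence $\det(\p\Phi/\p u)(t,u)$ vanishes to order exactly $e$ at $t=0$, for all $u$ near $0$. That is, $\Phi$ has Jacobian order $e$.\qed

\subsection{Proof of Theorem \ref{th:weil}}
The `if' part is clear, since the image of an $\AA$-linear map is a submodule. For the converse, we may assume that $Q\subset V=\AA^n$. Let $f\colon\R^k\to Q$ be a local parametrization with $f(0)=q$. It suffices to show that $\wh f$ takes a neighborhood of $0\in\AA^k$ into $Q$, for it is then a submersion into $Q$ near $0$.

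Among the real subspaces $W$ with $\R^k\subset W\subset\AA^k$, such that $\wh f$ takes a neighborhood of $0$ in $W$ into $Q$, choose one of maximal dimension. Let $a\in\m$, and choose $r\ge1$ with $a^{r+1}=0$. Regard $V$ and $\AA^k$ as $\AA_r$-modules, with $\epsilon$ acting as $a$. Proposition \ref{prop:param} gives an $\AA_r$-smooth submersion $F$ from a neighborhood of $0\in\AA_r^\ell$ into $Q$, with $F(0)=q$. Using a local section of $F$, write $\wh f|_W=F\circ g$ near $0$, where $g\colon W\to\AA_r^\ell$ is smooth and $g(0)=0$. Let $\wh g\colon W\otimes\AA_r\to\AA_r^\ell$ be the $\AA_r$-smooth extension of $g$, and let $\mu\colon W\otimes\AA_r\to\AA^k$ be the module map extending the inclusion of $W$.

The maps $\wh f\circ\mu$ and $F\circ\wh g$ are $\AA_r$-smooth and agree on $W$. By Lemma \ref{lem:ext}, they agree near $0$. Hence $\wh f$ takes a neighborhood of $0$ in the image of $\mu$ into $Q$. This image contains $W+aW$, so $aW\subset W$ by maximality. As $a\in\m$ was arbitrary, $W$ is a submodule containing $\R^k$. Therefore $W=\AA^k$.\qed

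\end{document}
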